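# The Square Root Law of Covert Optical Communication from a Gaussian Integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise lets a sender hide on the order of $\sqrt n$ bits in $n$ optical modes from an adversary limited only by quantum mechanics, and it lets her hide no more. We give a short, self-contained proof of both halves of this square root law. One Gaussian integral and the Cauchy–Schwarz inequality show that the adversary cannot detect weak laser light. The same two tools show that the intended receiver gains a bounded number of bits per photon, even from entangled codewords. The proof uses no entropy and no coding or capacity theorem. It also removes the restriction on photon number variance from the original converse.

---

A transmission can endanger its sender even if nobody can read it. In covert communication, Alice must deliver a message to Bob while an adversary, Willie, remains unsure that she sent anything. On the classical Gaussian channel, the number of bits she can deliver in $n$ uses grows as $\sqrt n$ [1]. Bash *et al.* [2], building on [3], extended this law to the optical channel with thermal noise, where Willie may make any quantum measurement on the light that misses Bob. Their main result consists of an achievability theorem and a converse [2, Theorems 2 and 5].

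Their achievability proof computes the quantum relative entropy of two thermal states and bounds it by a Taylor expansion. It then applies the quantum Pinsker inequality and imports a coding bound from [1].

The converse is harder, because codewords may be entangled across modes. The argument in [2] assumes photon number variance $\mathcal O(n)$ and leaves the general case open. It also bounds Bob's information by the entropy of Alice's input. For $\sqrt n$ photons in $n$ modes this entropy can be of order $\sqrt n\log n$, so the argument as written excludes only $\omega(\sqrt n\log n)$ bits. Bullock *et al.* [4] and Gagatsos *et al.* [5] obtained the $\sqrt n$ bound, with its optimal constant, under a stricter covertness criterion based on relative entropy. Their converse rests on the capacity theorem for the thermal channel [6], and thus on the resolution of the Gaussian minimum output entropy conjecture. The constant under a trace distance criterion is studied in [7].

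Here we show that the law needs none of this machinery. Thermal noise is a random shift of the field amplitude, so every quantum measurement behind it is described by a bounded function of a Gaussian vector. Both halves of the law then follow from second moments.

## Reliable and Covert Communication

*Reliability*—Alice sends a uniformly random $M$-bit message, $M\ge1$, in $n$ modes. She and Bob share a classical secret of any size, independent of the message. Her codeword may be any $n$-mode state depending on the message and the secret. Bob's decoder may be any measurement depending on the secret. His error probability $\mathbb P_e^{(b)}$ is averaged over both, and a sequence of schemes is *reliable* if $\mathbb P_e^{(b)}\to0$.

*Detectability*—When silent, Alice inputs the vacuum. Willie knows the scheme but not the secret. His error probability is $\mathbb P_e^{(w)}=(\mathbb P_{\rm FA}+\mathbb P_{\rm MD})/2$, the mean of his false alarm and missed detection probabilities. A scheme is *$\epsilon$-covert* if $\mathbb P_e^{(w)}\ge\frac12-\epsilon$ for every measurement he can make.

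## Analysis of the Square Root Law

We sketch the argument here. The theorems are stated in the Methods and proved in the Supplementary Information.

*Channel model*—As in [2], each of Alice's modes meets a thermal mode of mean photon number $\bar n_T$ on a beamsplitter. Bob's port receives a fraction $\eta_b\in(0,1)$ of her light, and Willie's port receives the fraction $\eta_w=1-\eta_b$. (If $\eta_b=1$, covertness is automatic.) At a port with fraction $\eta$, the noise power referred to Alice's input is

$$\nu=(1-\eta)\bar n_T/\eta .$$

We write $\nu_b$ and $\nu_w$ for its two values.

*Noise makes Willie classical*—If Alice sends laser light of amplitude $\alpha$, Willie receives laser light of amplitude $\sqrt{\eta_w}(\alpha+\xi)$, with $\xi$ Gaussian. No measurement can tell him more than the vector $\alpha+\xi$. For random symbols $\pm\sqrt{\bar n}$, the likelihood ratio of this vector has second moment $\cosh^n(2\bar n/\nu_w)$. This is close to one when $\bar n$ is a small multiple of $1/\sqrt n$.

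*Noise limits what a photon can tell Bob*—The same integral, applied to superpositions of laser states, gives our key lemma. An outcome with probability $p$ when Alice is silent has probability at most

$$\sqrt p\,(1+1/\nu)^K$$

when she sends any state of at most $K$ photons. The bound does not involve $n$. Bob's $2^M$ outcomes have average $p$ at most $2^{-M}$, so Alice needs $\Omega(M)$ photons.

*Photon counting completes the converse*—Willie's total count fluctuates by $\mathcal O(\sqrt n)$ when Alice is silent. He therefore notices her $\Omega(M)$ photons whenever $M=\omega(\sqrt n)$.

## Discussion

The table compares the ingredients of the proofs.

| Step | Earlier proofs [2,4,5] | This proof |
|---|---|---|
| Willie cannot detect | Quantum relative entropy, Taylor expansion, quantum Pinsker inequality | Integral (S3), Cauchy–Schwarz |
| Bob can decode | Imported coding bounds | Union bound |
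| Bob needs $\Omega(M)$ photons | Fano's inequality, Holevo bound, Gaussian capacity theorem | Integral (S3), Cauchy–Schwarz |
| Willie detects them | Variance assumption, or relative entropy criterion | Chebyshev's inequality at each photon number |

We do not recover the optimal constant of [5], which is not part of the law stated in [2].

Several tools are borrowed. The coherent-state calculus is that of Glauber and Sudarshan [8]. The second moment method for mixtures [9] and the union bound for random codes [10] are standard. Secret binary codebooks appear in [1], and Willie's threshold test in [2]. Our use of Cauchy–Schwarz against a decoder is in the spirit of Arimoto's converse [11], and Wilde and Winter [12] used photon number cutoffs in a bosonic converse. Tham, Nair and Gu [13], extending formulas of Haus, used the generating function of Willie's count and fidelity bounds to avoid variance assumptions in covert target detection.

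The step that we have not found elsewhere is Lemma 4, together with its use in place of the capacity theorem. Its closest relatives are the integer-order Rényi entropy bounds of [14], the chi-square formula of [15] for single-mode inputs diagonal in photon number, and hypercontractive estimates for Gaussian semigroups (see [16]).

## Methods

### Theorems

We begin with the reason noise is needed [2, Theorem 1], since its proof is a short model for the converse.

**Theorem 1** *(No covert communication under pure loss).* Let $\bar n_T=0$. Even if Bob receives Alice's state intact, every $\epsilon$-covert scheme satisfies

$$\sqrt{1-\mathbb P_e^{(b)}}\le 2^{-M/2}+\sqrt{2\epsilon/\eta_w}.$$

For small $\epsilon$, not even one bit can be sent reliably.

The next two theorems form the square root law.

**Theorem 2** *(Achievability under thermal noise).* Let $\bar n_T>0$ and $\epsilon>0$. For some $c>0$ there are $\epsilon$-covert schemes that send $M=\lfloor c\sqrt n\rfloor$ bits in $n$ modes with $\mathbb P_e^{(b)}\to0$. Alice needs only laser light, and Bob only a homodyne receiver.

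**Theorem 3** *(Converse for arbitrary codewords).* Let $\bar n_T>0$. Let Willie have a photon counter with Poisson dark counts of rate $\lambda_w\ge0$ per mode. Against every scheme, a threshold test on his total count achieves

$$2\,\mathbb P_e^{(w)}\le\mathbb P_e^{(b)}+C\left(\frac n{M^2}+\frac1M\right),$$

where $C$ depends only on $\eta_b$, $\bar n_T$ and $\lambda_w$. In particular, if $M=\omega(\sqrt n)$ and $\mathbb P_e^{(b)}\to0$, then $\mathbb P_e^{(w)}\to0$.

No moment of Alice's photon number is assumed finite. A remark after the proof treats dark counts without thermal noise.

## Supplementary Information

### I. Preliminaries

*Coherent states*—Let $|\alpha\rangle$, $\alpha\in\mathbb C^n$, be the coherent states and $\hat N$ the total photon number. We use three textbook facts [8].

**(a)** Finite superpositions of coherent states are dense. For $t>0$, the vector $t^{\hat N}|\beta\rangle$ is a multiple of $|t\beta\rangle$, and $\langle\alpha|t^{\hat N}|\beta\rangle=\langle\alpha|\beta\rangle e^{(t-1)\alpha^\dagger\beta}$.

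**(b)** For bounded $X$, the ratio $\langle\alpha|X|\beta\rangle/\langle\alpha|\beta\rangle$ is entire in $(\bar\alpha,\beta)$. An entire function of $(\bar\alpha,\beta)$ is determined by its values at $\beta=\alpha$.

**(c)** A thermal state is a Gaussian mixture of coherent states, and a beamsplitter acts linearly on coherent amplitudes. So on input $|\alpha\rangle$ a port outputs $|\sqrt\eta(\alpha+\xi)\rangle$, where $\xi$ has density $(\pi\nu)^{-n}e^{-|\xi|^2/\nu}$. If $\nu=0$, then $\xi=0$.

*The Gaussian integral*—Consider a measurement outcome at either port, with operator $0\le\Lambda\le I$. Its probability on input $\psi$ is $\langle\psi|X|\psi\rangle$ for an operator $0\le X\le I$ on Alice's modes, which we call its *input operator*. Put $f(\gamma)=\langle\sqrt\eta\gamma|\Lambda|\sqrt\eta\gamma\rangle\in[0,1]$. By (c),

$$\langle\alpha|X|\alpha\rangle=\mathbb E f(\alpha+\xi).\tag{S1}$$

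For $\nu>0$, shifting the Gaussian density turns this into

$$\langle\alpha|X|\alpha\rangle=\mathbb E[f(\xi)L_{\alpha\alpha}(\xi)],\qquad L_{\alpha\beta}(\xi)=e^{(\alpha^\dagger\xi+\xi^\dagger\beta-\alpha^\dagger\beta)/\nu}.\tag{S2}$$

Since $\mathbb E\,e^{a^\dagger\xi+\xi^\dagger b}=e^{\nu a^\dagger b}$ for $a,b\in\mathbb C^n$, we have $\mathbb E L_{\alpha\beta}=1$ and

$$\mathbb E[L_{\alpha\beta}L_{\alpha'\beta'}]=e^{(\alpha^\dagger\beta'+\alpha'^\dagger\beta)/\nu}.\tag{S3}$$

*Splitting a codeword*—A mixed codeword is a randomly chosen pure one, so we may let Alice send a random unit vector $\psi$. Write "avg" for the average over the message $m$, the secret and this choice. For each value of the secret, Bob's outcomes have input operators $X_m$. Their vacuum probabilities $p_m=\langle0|X_m|0\rangle$ sum to at most one.

Given $K\ge0$, let $\Pi$ project onto $\hat N\le K$. Then $q=\operatorname{avg}\|(I-\Pi)\psi\|^2$ is the probability that Alice sends more than $K$ photons. Since $X_m\le I$,

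$$\|X_m^{1/2}\psi\|\le\|X_m^{1/2}\Pi\psi\|+\|(I-\Pi)\psi\| .$$

The triangle inequality for root mean squares gives

$$\sqrt{1-\mathbb P_e^{(b)}}\le\sqrt{\operatorname{avg}\langle\psi|\Pi X_m\Pi|\psi\rangle}+\sqrt q.\tag{S4}$$

### II. Proofs of the Theorems

#### Theorem 1 (No covert communication under pure loss)

**Proof.** Take $K=0$.

*Analysis (Willie):* Willie accuses Alice if he sees any photon, so $\mathbb P_{\rm FA}=0$. On input $|\alpha\rangle$ he sees none with probability $e^{-\eta_w|\alpha|^2}$. By (a) and (b), this outcome has input operator $\eta_b^{\hat N}$. Thus $\mathbb P_{\rm MD}\le1-\eta_wq$, and covertness forces $q\le2\epsilon/\eta_w$.

*Analysis (Bob):* Here $\Pi=|0\rangle\langle0|$. Whatever Bob's channel, the average in (S4) is at most $\operatorname{avg}p_m\le2^{-M}$. ∎

#### Theorem 2 (Achievability under thermal noise)

**Proof.** *Construction:* Set

$$\bar n=\nu_w\sqrt{\frac{\ln(1+16\epsilon^2)}{2n}} .$$

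The secret is a list of $2^M$ independent uniform vectors $\alpha_m\in\{\pm\sqrt{\bar n}\}^n$. Alice sends message $m$ as $|\alpha_m\rangle$.

*Analysis (Willie):* Without the secret, Alice's amplitude $\alpha$ is uniform on $\{\pm\sqrt{\bar n}\}^n$. Let $L$ be the average of $L_{\alpha\alpha}$ over this set. Then $\mathbb EL=1$. With $\alpha'$ an independent copy of $\alpha$, equation (S3) and the bound $\cosh x\le e^{x^2/2}$ give

$$\mathbb EL^2=\mathbb E_{\alpha,\alpha'}\,e^{2\alpha^\dagger\alpha'/\nu_w}=\cosh^n(2\bar n/\nu_w)\le e^{2n\bar n^2/\nu_w^2}=1+16\epsilon^2 .$$

Take any measurement, and let $f$ belong to the outcome "accuse". By (S2), $\mathbb P_{\rm FA}=\mathbb Ef$ and $1-\mathbb P_{\rm MD}=\mathbb E[fL]$. By Cauchy–Schwarz,

$$1-2\,\mathbb P_e^{(w)}=\mathbb E\big[(f-\tfrac12)(L-1)\big]\le\tfrac12\sqrt{\mathbb EL^2-1}\le2\epsilon.\tag{S5}$$

*Analysis (Bob):* After rescaling, homodyne detection returns $\alpha_m$ plus independent real Gaussian noise of variance $\sigma^2=\nu_b/2+1/(4\eta_b)$ in each mode. Bob picks the nearest codeword.

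A rival that differs from $\alpha_m$ in $d$ places lies at distance $2\sqrt{d\bar n}$. By the Gaussian tail bound, it wins or ties with probability at most $e^{-2sd}$, where $s=\bar n/(4\sigma^2)$. Since $d$ is binomial with parameters $n$ and $\frac12$, the union bound gives

$$\mathbb P_e^{(b)}\le2^M\Big(\frac{1+e^{-2s}}2\Big)^n=2^Me^{-ns}\cosh^ns\le2^Me^{-ns+ns^2/2}.$$

Here $s=c/\sqrt n$ for a constant $c>0$. With $M=\lfloor c\sqrt n\rfloor$, the bound is at most $e^{c^2/2}(2/e)^{c\sqrt n}$, which tends to zero. ∎

*Remark*—The explicit photon budget in the proof of [2, Theorem 2] is larger than ours by a factor independent of $n$. It too can be derived without entropy. Use circular complex Gaussian symbols of power $\bar n$. Willie's two states are then products of thermal states, with means

$$\tau=\eta_b\bar n_T=\sinh^2r\qquad\text{and}\qquad\tau+\eta_w\bar n=\sinh^2(r+\Delta).$$

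Both are diagonal in photon number. A geometric series shows that their one-mode laws satisfy $\sum_k\sqrt{P_0(k)P_1(k)}=1/\cosh\Delta$. Cauchy–Schwarz and the convexity of $\sinh^2$ give

$$1-2\,\mathbb P_e^{(w)}\le\sqrt{1-\cosh^{-2n}\Delta}\le\sqrt n\,\Delta\le\frac{\eta_w\bar n\sqrt n}{2\sqrt{\tau(1+\tau)}},$$

which is exactly the covertness bound of [2]. Bob's union bound becomes $2^M(1+s)^{-n/2}$.

#### Theorem 3 (Converse for arbitrary codewords)

We first prove the key lemma.

**Lemma 4** *(Bounded gain per photon).* Let $X$ be the input operator of an outcome at a port with $\nu>0$. Put $p=\langle0|X|0\rangle$ and $t=1+1/\nu$. Every vector $\psi$ with at most $K$ photons satisfies

$$\langle\psi|X|\psi\rangle\le\sqrt p\;t^K\|\psi\|^2 .$$

**Proof.** Since $f$ is bounded, $\mathbb E[fL_{\alpha\beta}]$ is entire in $(\bar\alpha,\beta)$. So (b) extends (S2) to

$$\langle\alpha|X|\beta\rangle=\langle\alpha|\beta\rangle\,\mathbb E[fL_{\alpha\beta}].$$

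For a finite superposition $\phi=\sum_ic_i|\alpha_i\rangle$, define

$$A_{ij}=\bar c_ic_j\langle\alpha_i|\alpha_j\rangle,\qquad B_{ji}=e^{\alpha_i^\dagger\alpha_j/\nu},\qquad h=\sum_{i,j}A_{ij}L_{\alpha_i\alpha_j}.$$

Then $\langle\phi|X|\phi\rangle=\mathbb E[fh]$, and $h$ is real because $\overline{L_{\alpha\beta}}=L_{\beta\alpha}$.

The matrix $A$ is a Gram matrix. So is the transpose of $B$, for the vectors $e^{|\alpha_i|^2/(2\nu)}|\alpha_i/\sqrt\nu\rangle$. Both $A$ and $B$ are therefore positive semidefinite, and $AB$ has nonnegative eigenvalues. By (S3) and then (a),

$$\mathbb Eh^2=\sum_{i,j,k,l}A_{ij}B_{jk}A_{kl}B_{li}=\operatorname{Tr}[(AB)^2]\le(\operatorname{Tr}AB)^2=\langle\phi|t^{\hat N}|\phi\rangle^2 .$$

Also $\mathbb Ef^2\le\mathbb Ef=p$. Cauchy–Schwarz now gives

$$\langle\phi|X|\phi\rangle\le\sqrt p\,\langle\phi|t^{\hat N}|\phi\rangle .$$

The bounded operator $t^{-\hat N/2}$ maps finite superpositions to finite superpositions. Hence $t^{-\hat N/2}Xt^{-\hat N/2}\le\sqrt p\,I$ holds on a dense subspace, and by continuity everywhere. Apply this inequality to the vector $t^{\hat N/2}\psi$. ∎

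**Proof** *(Theorem 3).* Let $t=1+1/\nu_b$ and $K=M/(4\log_2t)$, so that $t^K=2^{M/4}$.

*Analysis (Willie):* Let $Y$ be his total count and $\tau=\eta_b\bar n_T$. For $0\le u<1$, apply (S1) to $\Lambda=(1-u)^{\hat N}$, for which $f(\gamma)=e^{-u\eta_w|\gamma|^2}$. Completing the square gives

$$\langle\alpha|X|\alpha\rangle=(1+\tau u)^{-n}\exp\Big(-\frac{\eta_wu|\alpha|^2}{1+\tau u}\Big).$$

By (a) and (b), $X=(1+\tau u)^{-n}\big(1-\frac{\eta_wu}{1+\tau u}\big)^{\hat N}$. Including the independent dark counts, every input with exactly $k$ photons has

$$\mathbb E(1-u)^Y=\Big(\frac{e^{-\lambda_wu}}{1+\tau u}\Big)^n\Big(1-\frac{\eta_wu}{1+\tau u}\Big)^k.\tag{S6}$$

Because $X$ is a function of $\hat N$, the law of $Y$ for a general input is the mixture of these laws over its photon number $k$. We may therefore condition on $k$. Differentiating (S6) twice at $u=0$ gives

$$\mathbb E[Y\mid k]=n(\lambda_w+\tau)+\eta_wk,$$

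$$\operatorname{Var}[Y\mid k]=n(\lambda_w+\tau+\tau^2)+k\eta_w(\eta_b+2\tau)\le v(n+k),$$

where $v=\lambda_w+(1+\tau)^2$.

Willie accuses Alice when $Y\ge n(\lambda_w+\tau)+\eta_wK/2$. By Chebyshev's inequality,

$$\mathbb P_{\rm FA}\le\theta:=\frac{4v(n+K)}{\eta_w^2K^2}.$$

For $k>K$, a miss requires a deviation of at least $\eta_wk/2$ from the mean. This has probability at most $4v(n+k)/(\eta_wk)^2\le\theta$. Hence $\mathbb P_{\rm MD}\le1-q+\theta$, and

$$2\,\mathbb P_e^{(w)}\le1-q+2\theta.\tag{S7}$$

*Analysis (Bob):* By Lemma 4 and the concavity of the square root,

$$\operatorname{avg}\langle\psi|\Pi X_m\Pi|\psi\rangle\le t^K\operatorname{avg}\sqrt{p_m}\le2^{M/4}\,2^{-M/2}=2^{-M/4}.$$

Squaring (S4) gives $1-q\le\mathbb P_e^{(b)}+3\cdot2^{-M/8}$. Together with (S7),

$$2\,\mathbb P_e^{(w)}\le\mathbb P_e^{(b)}+3\cdot2^{-M/8}+\frac{8v(n+K)}{\eta_w^2K^2}.$$

Since $K$ is a fixed multiple of $M$, the theorem follows. ∎

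*Remark*—The converse is also invoked in [2] for $\bar n_T=0$, with Willie confined to a photon counter with $\lambda_w>0$. Our analysis of Willie holds unchanged in that setting, but the conclusion depends on Bob's receiver.

Suppose that Bob uses click detectors with dark click probability $p_D\in(0,1)$, as in the schemes of [2, Theorems 3 and 4]. His input operators are diagonal in the Fock basis. Each occupied input mode multiplies the probability of any click pattern by at most $1/p_D$. So the bound of Lemma 4 holds with $t=1/p_D$, and Theorem 3 follows with $C$ depending also on $p_D$.

If Bob's detector is noiseless, the converse is false in this setting, as it is for the analogous classical channels [17]. To see this, let $Q$ be a power of two, $\ell=\lfloor aQ\rfloor$ with $0<a<1$, and $n=\ell Q$. Alice puts one laser pulse of unit mean photon number in each of $\ell$ frames of $Q$ modes. The pulse positions form a Reed–Solomon codeword masked by a one-time pad. The likelihood ratio of Willie's counts has second moment

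$$\Big(1+\frac{e^{\eta_w^2/\lambda_w}-1}{Q}\Big)^\ell\le\exp\big(a\,e^{\eta_w^2/\lambda_w}\big).$$

As in (S5), his error probability is at least $\frac12-\epsilon$ when $a$ is small. Bob suffers only independent erasures, each of probability $e^{-\eta_b}$. Any fixed code rate below $1-e^{-\eta_b}$ is therefore reliable, and it delivers $\Theta(\ell\log Q)=\Theta(\sqrt n\log n)$ bits. Some noise at Bob is thus necessary for the converse.
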